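\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\charact}{char}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{Arason's filtration by means of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Verstraete's theorem on the quotients of Arason's
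filtration of the quadratic Witt group, for an arbitrary valued field of
residue characteristic $2$. The proof rests on one observation: if a form is a
sum of planes $ax^2+xy+by^2$ with $v(ab)$ suitably bounded below, then so is
its anisotropic part, with the same bound.

\medskip\noindent
\textsc{Classification (MSC 2020):} 11E81
\end{abstract}

\tableofcontents
\vspace{1em}

Springer~\cite{Sp} showed that two residue forms determine a Witt class over a
complete discretely valued field whose residue characteristic is not $2$. In
residue characteristic $2$, nonsingular residue forms account only for a
subgroup, the tame part $W_q(F)_{tame}$, which was studied by Tietze~\cite{Ti}
and by Elomary and Tignol~\cite{ET}. Arason~\cite{Ar16} described the rest of
the Witt group through a filtration when the valuation is discrete, and
Verstraete~\cite{V} extended the description to all valuations, using norms on
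vector spaces and a Witt theory of shifted quadratic spaces over graded fields.
The aim of this note is to derive Verstraete's theorem from two changes of
basis and some linear algebra.

Throughout, $v\colon F\to\Gamma\cup\{\infty\}$ is a valuation on a field $F$,
with $\Gamma$ a divisible totally ordered abelian group. We write
$\Gamma_F=v(F^\times)$, and we let $\OO$, $\mm$ and $k=\OO/\mm$ be the
valuation ring, its maximal ideal and the residue field. \emph{The only
hypothesis is $\charact k=2$.} The Witt groups of nonsingular quadratic forms
and of nondegenerate symmetric bilinear forms are denoted by $W_q$ and $W$,
and $[a,b]$ stands for the form $aX^2+XY+bY^2$. Put
\[
  E=\{\eps\in\tfrac12\Gamma_F \mid 0\le\eps\le v(2)\}.
\]
For $\eps\in E$ with $\eps<v(2)$, let $W_q(F)_\eps$ be the subgroup of $W_q(F)$
generated by the forms $[a,b]$ with $v(ab)\ge-2\eps$. If $\charact F=0$, let
also $W_q(F)_{v(2)}=W_q(F)$. For $\eps>0$, let $W_q(F)_{<\eps}$ be the union of
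the $W_q(F)_\gamma$ with $\gamma\in E$ and $\gamma<\eps$. We prove the following
statements, all due to Verstraete in this generality.

\medskip
1) (Main result) The ascending filtration $(W_q(F)_\eps)_{\eps\in E}$ starts at
$W_q(F)_0=W_q(F)_{tame}$ and has union $W_q(F)$. For every nonzero $\eps\in E$,
\[
  \frac{W_q(F)_\eps}{W_q(F)_{<\eps}}\simeq
  \begin{cases}
    \bigoplus_{|\Gamma_F/2\Gamma_F|/2} W_{ssq}(k) & \text{if }\eps\notin\Gamma_F,\\[2pt]
    \bigoplus_{\Gamma_F/2\Gamma_F} W_{sq}(k) & \text{if }\eps\in\Gamma_F\text{ and }\eps\ne v(2),\\[2pt]
    \bigoplus_{\Gamma_F/2\Gamma_F} W(k) & \text{if }\eps=v(2).
  \end{cases}
\]
The first sum has one term for each orbit of the translation by $2\eps$ on
$\Gamma_F/2\Gamma_F$.

\medskip
2) The two Witt-like groups above, whose definitions are recalled in
Section~\ref{s2}, satisfy $W_{sq}(k)\simeq k\wedge_{k^2}k$ and
$W_{ssq}(k)\simeq k\otimes_{k^2}k\neq0$.

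\medskip
3) The filtration coincides with the one defined in \cite{V} by compatible
norms.

\medskip
In \cite{V} the isomorphisms come from residue maps. One has to show that the
graded Witt class of a residue does not depend on the norm, and that a norm
with metabolic residue can be replaced by a norm of smaller depth. We go in the
opposite direction and lift from the residue field. Surjectivity is then
evident, and the real question is why a lifted form is not Witt equivalent to a
form lying lower in the filtration. Proposition~\ref{key} turns this into a
question about the planes contained in the lifted form itself, and an
inequality answers it in all three cases at once.

\begin{example}
Let $t\in F$ have value $\eps$, with $0<\eps<v(2)$, and let $u$ be a unit whose
residue is not a square. The form $q=X^2+tXY+uY^2\simeq[1,ut^{-2}]$ satisfies
$v(q(x_1,x_2))=2\min\{v(x_1),v(x_2)\}$, and its polar form has coefficients in
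$t\OO$. So $q$ is anisotropic, and $q\simeq[a,b]$ forces $v(ab)\le-2\eps$. By
Proposition~\ref{key}, the class of $q$ lies in $W_q(F)_\eps$ but not in
$W_q(F)_{<\eps}$. \qed
\end{example}

Several ingredients are borrowed. The definition by binary generators and the
change of basis in Lemma~\ref{merge} are Arason's~\cite{Ar16}; we know that
note only through the account in \cite[Section~5]{V}. Gathering the components
of an isotropic vector into one plane is the device used in the proof of
\cite[Theorem~2.3]{V}, where it is credited to \cite{Ar06}. Our point is that
this can be done over $F$ itself without losing the bound on $v(ab)$, provided
the components are taken in the right order. The inequality in
Lemma~\ref{criterion} is a variant of the Schwarz inequality for valued fields
(see \cite{Sp,Ti,ET}), and the use of the graded field follows \cite{ET,V}. The
structure of $W_q(F)_{tame}$ itself, which is the subject of \cite{ET}, is
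neither used nor reproved here.

We rely on the following classical facts (see \cite[\S\S1, 7, 8]{EKM}). A
nonsingular quadratic form is diagonalisable in characteristic different from
$2$, and is a sum of forms $[a,b]$ in characteristic $2$. Each class in
$W_q(F)$ contains exactly one anisotropic form up to isometry. For any field
$K$, each class in $W(K)$ contains an anisotropic diagonal form. Finally, by
\cite[Chapter~IV, Lemma~1.1]{MH}, the abelian group $W(K)$ is presented by the
generators $\langle a\rangle$, $a\in K^\times$, and the relations
\begin{equation}\label{witt}
  \langle ab^2\rangle=\langle a\rangle,\qquad
  \langle a\rangle+\langle -a\rangle=0,\qquad
  \langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle
  \ \text{ if } a+b\ne0.
\end{equation}

The paper is arranged as follows. Section~\ref{s1} proves the statement on
anisotropic parts. Section~\ref{s2} proves 2), and Section~\ref{s3} collects
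the linear algebra we need. The quotients are computed in Section~\ref{s4}
(Theorems~\ref{low} and~\ref{top}). Section~\ref{s5} compares definitions: it
proves 3), whose case $\eps=0$ is the equality $W_q(F)_0=W_q(F)_{tame}$.

\section{Sums of binary spaces}\label{s1}

In this section, $I$ is an $\OO$-submodule of $F$ such that $4I\subset\mm$.
Quadratic spaces $(V,q)$ over $F$ are always nonsingular, and
$B(x,y)=q(x+y)-q(x)-q(y)$ denotes the polar form.

\begin{definition}
An \emph{$I$-pair} in $(V,q)$ is a pair of vectors $(e,f)$ with $B(e,f)=1$ and
$q(e)q(f)\in I$. Its span is an \emph{$I$-plane}. An orthogonal sum of
$I$-planes, possibly empty, is an \emph{$I$-form}.
\end{definition}

Let $(e,f)$ be an $I$-pair with \emph{values} $a=q(e)$ and $b=q(f)$. Its Gram
determinant $4ab-1$ is a unit, so it spans a nonsingular plane isometric to
$[a,b]$. The basis of this plane which is dual to $(e,f)$ with respect to $B$
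is
\begin{equation}\label{dual}
  e^*=\frac{f-2be}{1-4ab},\quad f^*=\frac{e-2af}{1-4ab},\qquad\text{with}\quad
  q(e^*)=\frac{-b}{1-4ab},\quad q(f^*)=\frac{-a}{1-4ab}.
\end{equation}
As $-[a,b]\simeq[-a,-b]$, the Witt classes of $I$-forms make up a subgroup
$W_q(F,I)$ of $W_q(F)$.

\subsection{Two changes of basis}

The first lemma expresses the familiar multiplicativity of binary norm forms.

\begin{lemma}\label{round}
In an $I$-plane, every vector $x$ with $q(x)\neq0$ belongs to an $I$-pair
$(x,y)$.
\end{lemma}

\begin{proof}
Write $x=se+tf$, where $(e,f)$ is an $I$-pair with values $a,b$, and put
$z=-bt\,e+(as+t)f$. Expanding gives $B(x,z)=q(x)$ and $q(z)=ab\,q(x)$. So
$y=z/q(x)$ satisfies $B(x,y)=1$ and $q(x)q(y)=ab$.
\end{proof}

\begin{lemma}\label{merge}
Let $(e_1,f_1)$ and $(e_2,f_2)$ be $I$-pairs with values $a,b$ and $c,d$,
spanning orthogonal planes. If $cb\in I$, the sum of these planes has an
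orthogonal decomposition\footnote{In \cite[Lemma~5.3(d)]{V} the last entry is
printed as $(d-b)/(1-4ab)$. The basis given there yields the entry shown here.}
\begin{equation}\label{identity}
  [a,b]\perp[c,d]\simeq[a+c,\,b]\perp
  \Bigl[\frac{-c}{1-4cd},\ d-\frac{b}{1-4ab}\Bigr]
\end{equation}
into two $I$-planes, the first of which contains $e_1+e_2$.
\end{lemma}

\begin{proof}
The pairs $(e_1+e_2,\,f_1)$ and $(f_2^*,\,f_2-e_1^*)$ are orthogonal to each
other, and $B$ takes the value $1$ on both. By \eqref{dual}, their values are
those displayed. They are $I$-pairs because $ab$, $cb$, $cd$ lie in $I$ and the
denominators are units.
\end{proof}

\subsection{Witt decomposition}

\begin{proposition}\label{key}
The anisotropic representative of a class in $W_q(F,I)$ is an $I$-form.
\end{proposition}

\begin{proof}
Let $(V,q)$ be an $I$-form of least dimension in the class, and suppose that
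$q(x)=0$ for some $x\ne0$. Choose a decomposition $V=P_1\perp\dots\perp P_n$
into $I$-planes in which $x=x_1+\dots+x_n$ has as few nonzero components as
possible. Each $P_i$ is anisotropic, since an isotropic plane is hyperbolic and
could be deleted. So $x$ has at least two nonzero components, say $x_1$ and
$x_2$, and $a=q(x_1)$, $c=q(x_2)$ are nonzero. Number them so that
$v(a)\le v(c)$.

By Lemma~\ref{round}, there are $I$-pairs $(x_1,y_1)$ in $P_1$ and $(x_2,y_2)$
in $P_2$. Let their values be $a,b$ and $c,d$. Then $cb=(c/a)\,ab\in I$. By
Lemma~\ref{merge}, $P_1\perp P_2$ is an orthogonal sum of two $I$-planes, one of
which contains $x_1+x_2$. This lowers the number of nonzero components of $x$,
a contradiction.
\end{proof}

\section{The two Witt-like groups}\label{s2}

In this section, $V$ is a finite-dimensional $k$-vector space. A \emph{totally
singular} quadratic form on $V$ is an additive map $q\colon V\to k$ with
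$q(\lambda x)=\lambda^2q(x)$. If it is anisotropic, it sends any basis to a
family which is linearly independent over the subfield of squares $k^2$.

\begin{definition}[{\cite[Section~2]{V}}]
A \emph{symplectic quadratic space} $(V,q,b)$ consists of a totally singular
form $q$ and a nondegenerate alternating form $b$ on $V$. It is
\emph{metabolic} if $q$ and $b$ both vanish on some subspace of dimension
$\frac12\dim V$. A \emph{separated symplectic quadratic space} $(V,q,q')$
consists of totally singular forms $q$ on $V$ and $q'$ on the dual $V^*$. It is
\emph{metabolic} if $q$ vanishes on some subspace $U$ and $q'$ vanishes on the
annihilator of $U$.
\end{definition}

Two spaces of the same kind are Witt equivalent if they become isometric after
adding metabolic spaces. The sum of a space with itself is metabolic (use the
diagonal), so the classes form groups, denoted by $W_{sq}(k)$ and $W_{ssq}(k)$
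respectively. We compute them with an analogue of the Arf invariant.

\begin{theorem}\label{wittlike}
There are isomorphisms
\begin{align*}
  W_{sq}(k)&\iso k\wedge_{k^2}k, & (V,q,b)&\mapsto\textstyle\sum_i q(e_i)\wedge q(f_i),\\
  W_{ssq}(k)&\iso k\otimes_{k^2}k, & (V,q,q')&\mapsto\textstyle\sum_i q(e_i)\otimes q'(e_i^*).
\end{align*}
Here $(e_i,f_i)_i$ is any symplectic basis in the first line, and $(e_i)$,
$(e_i^*)$ are any dual bases of $V$, $V^*$ in the second.
\end{theorem}

\begin{proof}
The element $\sum e_i\wedge f_i\in\bigwedge^2V$ is the form $b$, transported by
the isomorphism $V\simeq V^*$ which $b$ defines. The element
$\sum e_i\otimes e_i^*\in V\otimes V^*$ is the identity of $V$. The sums in the
statement are their images under the additive maps $q\wedge q$ and
$q\otimes q'$, so they do not depend on the bases. They are additive for
orthogonal sums. For a metabolic space, choose the $e_i$ so as to include a
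basis of the subspace in the definition; then every term is zero. We thus have
two homomorphisms. They are onto, since the values of a totally singular form
on a basis can be prescribed freely.

Now take a space of least dimension in a nonzero class. An isotropic vector of
$q$ could be taken as $e_1$, and one of $q'$ as $e_1^*$. Then $ke_1+kf_1$ in
the first case, or $ke_1$ in the second, would be a metabolic orthogonal
summand. So the totally singular forms involved are anisotropic, their values
on a basis are independent over $k^2$, and the sum is not zero.
\end{proof}

\section{Structure of the exterior square of the graded field}\label{s3}

For $\gamma\in\Gamma_F$, let $F_{\ge\gamma}$ and $F_{>\gamma}$ be the groups of
elements of value $\ge\gamma$ and $>\gamma$. Let
$\gF_\gamma=F_{\ge\gamma}/F_{>\gamma}$ and
$\gF=\gr_v(F)=\bigoplus_\gamma\gF_\gamma$. This is a graded ring of
characteristic $2$ with $\gF_0=k$. Its nonzero homogeneous elements are the
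images $\wt a\in\gF_{v(a)}$ of the $a\in F^\times$. The squares form a graded
subring $\gF^2$, whose nonzero homogeneous elements $\wt c^{\,2}$ are units.

Let $\Lambda=\gF\wedge_{\gF^2}\gF$ be the exterior square of the $\gF^2$-module
$\gF$, graded by total degree. Splitting its defining relations into
homogeneous parts shows that $\Lambda_\delta$ is the quotient of
$\bigoplus_\gamma\gF_\gamma\otimes_{\mathbb Z}\gF_{\delta-\gamma}$ by the
relations of degree $\delta$ of the form
\begin{equation}\label{relations}
  x\wedge y=y\wedge x,\qquad z^2x\wedge y=x\wedge z^2y,\qquad x\wedge z^2x=0
  \qquad(x,y,z\text{ homogeneous}).
\end{equation}

\begin{lemma}\label{shortest}
Every $\omega\in\Lambda_\delta$ can be written as $\sum_{i=1}^n x_i\wedge y_i$,
where $x_1,y_1,\dots,x_n,y_n$ are homogeneous and linearly independent over
$\gF^2$, and $\deg x_i+\deg y_i=\delta$.
\end{lemma}

\begin{proof}
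Take a shortest expression with homogeneous entries and terms of degree
$\delta$. If the entries are dependent, they satisfy a nontrivial homogeneous
relation. After renumbering, and exchanging $x_1$ with $y_1$ if needed, it
reads $x_1=\mu_1y_1+\sum_{i>1}(\lambda_ix_i+\mu_iy_i)$, with coefficients in
$\gF^2$ and all terms of the same degree. Then
\[
  \omega=\sum_{i>1}(x_i+\mu_iy_1)\wedge(y_i+\lambda_iy_1).
\]
Here $\mu_iy_1\in\gF_{\deg x_i}$ and $\lambda_iy_1\in\gF_{\deg y_i}$, so this
is a shorter expression of the same kind.
\end{proof}

Fix \emph{uniformizing parameters}, that is, a subset $\Pi\subset F^\times$
which $v$ maps bijectively onto $\Gamma_F/2\Gamma_F$. Every element of
$F^\times$ has the form $c^2\pi u$ with $\pi\in\Pi$ and $u\in\OO^\times$.

\begin{lemma}\label{basis}
For each $\pi\in\Pi$, let $U_\pi\subset k$ be linearly independent over $k^2$.
Then the $u\wt\pi$, for $\pi\in\Pi$ and $u\in U_\pi$, are linearly independent
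over $\gF^2$. They form a basis of $\gF$ if each $U_\pi$ is a basis of $k$.
\end{lemma}

\begin{proof}
A homogeneous relation involves a single $\pi$, and division by a suitable
$\wt c^{\,2}\wt\pi$ turns it into a relation over $k^2$ in $U_\pi$. The last
assertion follows from the factorisation $c^2\pi u$.
\end{proof}

\begin{proposition}\label{structure}
Let $\eps\in\frac12\Gamma_F$. Then $\Lambda_{-2\eps}$ is isomorphic to
$\bigoplus_{\Gamma_F/2\Gamma_F}k\wedge_{k^2}k$ if $\eps\in\Gamma_F$, and to
$\bigoplus_{|\Gamma_F/2\Gamma_F|/2}k\otimes_{k^2}k$ otherwise.
\end{proposition}

\begin{proof}
For $\pi\in\Pi$ there is a unique $\pi'\in\Pi$ such that
$v(t_\pi^2\pi\pi')=-2\eps$ for some $t_\pi\in F^\times$. The involution
$\pi\mapsto\pi'$ corresponds to the translation by $2\eps$ on
$\Gamma_F/2\Gamma_F$. It is the identity if $\eps\in\Gamma_F$, and has no fixed
point otherwise.

Let $U$ be a basis of $k$ over $k^2$. By Lemma~\ref{basis}, $\Lambda$ is free
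over $\gF^2$ on the elements $u\wt\pi\wedge w\wt\rho$, one for each unordered
pair of distinct elements $(u,\pi)$, $(w,\rho)$ of $U\times\Pi$. Such an
element has a nonzero multiple of degree $-2\eps$ exactly when $\rho=\pi'$.
Hence $\Lambda_{-2\eps}$ has a $k^2$-basis made of the corresponding elements
$\wt t_\pi^{\,2}(u\wt\pi\wedge w\wt{\pi'})$. An orbit $\{\pi\}$ contributes one
of them for each two-element subset $\{u,w\}$ of $U$, which gives
$k\wedge_{k^2}k$. An orbit $\{\pi,\pi'\}$ of size two contributes one for each
$(u,w)\in U\times U$, which gives $k\otimes_{k^2}k$.
\end{proof}

\section{Arason's filtration}\label{s4}

\subsection{The filtration}

For $\eps\in E$, put $I_\eps=F_{\ge-2\eps}$ and $J_\eps=F_{>-2\eps}$.
Section~\ref{s1} applies to $J_\eps$ for all $\eps\in E$, and to $I_\eps$ when
$\eps<v(2)$, in which case $W_q(F)_\eps=W_q(F,I_\eps)$. A finite sum of planes
$[a_i,b_i]$ with $4a_ib_i\in\mm$ is an $I_\gamma$-form, where $\gamma\in E$ is
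the largest of $0$ and the $-\frac12v(a_ib_i)$ with $a_ib_i\neq0$. It follows
that
\[
  W_q(F)_{<\eps}=W_q(F,J_\eps)\qquad\text{for }\eps>0.
\]
It follows also that the filtration has union $W_q(F)$ if $\charact F=2$. If
$\charact F=0$, this holds by definition.

For the rest of the section, fix a nonzero $\eps\in E$ and write
$Q_\eps=W_q(F)_\eps/W_q(F)_{<\eps}$.

\begin{lemma}\label{criterion}
Let $q=\sum_ia_iX_i^2+\sum_{i<j}c_{ij}X_iX_j$ be a nonsingular form of positive
dimension, with all $a_i\neq0$. Suppose that the $\wt{a_i}$ are linearly
independent over $\gF^2$ and that $v(c_{ij})\ge\eps+\frac12v(a_ia_j)$ for
$i<j$. Then the class of $q$ is not in $W_q(F)_{<\eps}$.
\end{lemma}

\begin{proof}
For $x=(x_i)\ne0$, put $\mu(x)=\min_iv(a_ix_i^2)$. As $\eps>0$, the mixed terms
of $q(x)$ have value greater than $\mu(x)$. The image of $q(x)$ in
$\gF_{\mu(x)}$ is therefore the sum of the $\wt{x_i}^2\,\wt{a_i}$ over the
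indices where the minimum is attained, and this sum is not zero. So
$v(q(x))=\mu(x)$, and $q$ is anisotropic. The matrix of $B$ has entries
$c_{ij}$ and $2a_i$. Since $v(2)\ge\eps$, we obtain
\[
  v(B(x,y))\ge\eps+\tfrac12\mu(x)+\tfrac12\mu(y)
  =\eps+\tfrac12v\bigl(q(x)q(y)\bigr)\qquad\text{for all }x,y\neq0.
\]
Thus $B(x,y)=1$ implies $v(q(x)q(y))\le-2\eps$, so $q$ contains no
$J_\eps$-pair. By Proposition~\ref{key}, its class is not in $W_q(F,J_\eps)$.
\end{proof}

\subsection{Case 1: if $\eps<v(2)$}

\begin{theorem}\label{low}
If $\eps<v(2)$, there is a canonical isomorphism $\Lambda_{-2\eps}\iso Q_\eps$
which sends $\wt a\wedge\wt b$ to the class of $[a,b]$ whenever $v(ab)=-2\eps$.
\end{theorem}

\begin{proof}
For $ab\in I_\eps$, let $\{a,b\}$ be the class of $[a,b]$ in $Q_\eps$. This
symbol is symmetric, and it vanishes if $ab\in J_\eps$. Let $ab,cb\in I_\eps$
and take $d=b$ in \eqref{identity}. The two entries of the last plane have
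product
\[
  \frac{4ab\cdot cb}{(1-4ab)(1-4cb)}\in\mm I_\eps\subset J_\eps,
\]
so $\{a,b\}+\{c,b\}=\{a+c,b\}$. For each $\gamma\in\Gamma_F$, the symbol is
therefore biadditive on $F_{\ge\gamma}\times F_{\ge-2\eps-\gamma}$, and it
factors through $\gF_\gamma\times\gF_{-2\eps-\gamma}$.

The first two relations \eqref{relations} are respected, by symmetry and
because $[c^2a,b]\simeq[a,c^2b]$ for $c\ne0$. For the third, let $v(ac)=-\eps$
and let $(e,f)$ be the standard basis of $[a,c^2a]$. Then $u=2ac-1$ is a unit,
$B(e,ce-f)=u$ and $q(ce-f)=cu$. So $(e,u^{-1}(ce-f))$ has values $a$ and $c/u$,
and it is a $J_\eps$-pair since $-\eps>-2\eps$. Hence $\{a,c^2a\}=0$.

The homomorphism thus exists, and it is onto by the definition of
$W_q(F)_\eps$. Write a nonzero $\omega\in\Lambda_{-2\eps}$ as
$\sum_{i=1}^n\wt{a_i}\wedge\wt{b_i}$ according to Lemma~\ref{shortest}. Its
image is the class of $[a_1,b_1]\perp\dots\perp[a_n,b_n]$. As
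$v(1)=\eps+\frac12v(a_ib_i)$, Lemma~\ref{criterion} shows that this image is
not zero.
\end{proof}

With Proposition~\ref{structure} and Theorem~\ref{wittlike}, this gives the
first two isomorphisms of the main result.

\subsection{Case 2: if $\eps=v(2)$}

Here $\charact F=0$, and we identify $W(F)$ with $W_q(F)$ by reading
$\langle a\rangle$ as $aX^2$.

\begin{theorem}\label{top}
If $\eps=v(2)$, there is an isomorphism $\bigoplus_{\pi\in\Pi}W(k)\iso Q_\eps$
which, for $u\in\OO^\times$, sends the element $\langle\overline u\rangle$ of
the summand indexed by $\pi$ to the class of $\langle\pi u\rangle$.
\end{theorem}

\begin{proof}
For $a\in F^\times$ and $m\in\mm$, completing the square shows that
$\langle a,-a(1-m)\rangle$ is isometric to the $J_\eps$-plane $[a,m/(4a)]$. So
the class of $\langle\pi u\rangle$ in $Q_\eps$ depends only on $\pi$ and on the
residue $\overline u$. Each relation \eqref{witt} over $k$ lifts to the same
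relation between units of $\OO$, which holds in $W(F)$ and still holds after
scaling by $\pi$. Hence the homomorphism exists. It is onto because forms over
$F$ are diagonalisable.

Represent the components of a nonzero element of the source by anisotropic
forms $\langle\overline u_{\pi,1},\dots,\overline u_{\pi,n_\pi}\rangle$. Its
image is the class of the diagonal form with entries $\pi u_{\pi,i}$. For each
$\pi$, anisotropy means that the $\overline u_{\pi,i}$ are linearly independent
over $k^2$. By Lemmas~\ref{basis} and~\ref{criterion}, the image is not zero.
\end{proof}

\section{Relation with Verstraete's definition}\label{s5}

A \emph{norm} on an $F$-vector space is a function of the form
$\alpha(\sum x_ie_i)=\min_i(v(x_i)+r_i)$, for some basis $(e_i)$ and some
$r_i\in\Gamma$. Following \cite[Definition~4.1]{V}, we call it
\emph{$\eps$-compatible} with a quadratic form $q$ if
\begin{itemize}
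\item[(a)] $v(B(x,y))\ge\alpha(x)+\alpha(y)+\eps$ for all $x,y$;
\item[(b)] $v(q(x))\ge2\alpha(x)$ for all $x$;
\item[(c)] for each $x\neq0$, some $y\neq0$ gives equality in (a).
\end{itemize}
The term of index $\eps$ in the filtration of \cite{V} consists of the classes
of the spaces which have an $\eps$-compatible norm. For $\eps=0$, this is the
definition of $W_q(F)_{tame}$ in \cite{ET}. The next proposition therefore
proves 3) and completes the proof of the main result. Its proof is a condensed
form of the argument for \cite[Lemma~4.4 and Proposition~4.10]{V}.

\begin{proposition}
Let $\eps\in E$. If $\eps=v(2)$, every quadratic space has an $\eps$-compatible
norm. If $\eps<v(2)$, the spaces which have one are exactly the $I_\eps$-forms.
\end{proposition}

\begin{proof}
The minimum of $\eps$-compatible norms on orthogonal summands is an
$\eps$-compatible norm on their sum; for (c), take $y$ in a summand where the
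minimum is attained. On $\langle a\rangle$, the norm $\frac12v(q(x))$ is
$v(2)$-compatible. This settles the case $\eps=v(2)$.

Let $\eps<v(2)$, and let $(e,f)$ be an $I_\eps$-pair with values $a,b$. Choose
$r,s\in\Gamma$ with $2r\le v(a)$, $2s\le v(b)$ and $r+s=-\eps$, and put
$\alpha(x_1e+x_2f)=\min\{v(x_1)+r,\,v(x_2)+s\}$. Condition (b) is clear, and
\[
  v(B(e,f))=r+s+\eps,\qquad v(B(e,e))>2r+\eps,\qquad v(B(f,f))>2s+\eps.
\]
This gives (a). It also gives (c), with $y=f$ if the first term attains the
minimum and $y=e$ otherwise. So $I_\eps$-forms have $\eps$-compatible norms.

We prove the converse by induction on $\dim V$, for any function
$\alpha\colon V\to\Gamma\cup\{\infty\}$ which is finite on nonzero vectors and
satisfies (a)--(c), $\alpha(\lambda x)=v(\lambda)+\alpha(x)$ and
$\alpha(x+y)\ge\min\{\alpha(x),\alpha(y)\}$. If $V\ne0$, then (c) and scaling
provide $e,f$ with $B(e,f)=1$ and $\alpha(e)+\alpha(f)=-\eps$. By (b), they
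form an $I_\eps$-pair. Let $a,b$ be its values and $P$ its span. We have
$\alpha(2be)\ge v(2)+2\alpha(f)+\alpha(e)>\alpha(f)$, so
$\alpha(e^*)=\alpha(f)$ by \eqref{dual}. Likewise $\alpha(f^*)=\alpha(e)$. By
(a), the projection
\[
  y'=y-B(y,e)\,e^*-B(y,f)\,f^*
\]
of a vector $y$ on $P^\perp$ then satisfies $\alpha(y')\ge\alpha(y)$. For
$x\in P^\perp$ we have $B(x,y')=B(x,y)$, so equality in (a) for $(x,y)$ implies
equality for $(x,y')$. Thus (c) holds on $P^\perp$. The other conditions are
inherited, and $P^\perp$ is an $I_\eps$-form by induction.
\end{proof}

\begin{remark}
For $0<\eps<v(2)$, the residue map $\partial^\eps$ of \cite[Theorem~4.9]{V}
sends $[a,b]$, with $v(ab)=-2\eps$, to the graded plane having a symplectic
basis with values $\wt a,\wt b$. For $\eps=v(2)$, it sends $\langle a\rangle$
to $\langle\wt a\rangle$. So the maps of Theorems~\ref{low} and~\ref{top}
reverse $\partial^\eps$ on generators, with $\wt a\wedge\wt b$ in the role of
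the graded plane.
\end{remark}

\end{document}
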